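\documentclass[10pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathcal T}
\newcommand{\GH}{\Gamma_{\! H}}
\newcommand{\GK}{\Gamma_{\! K}}
\newcommand{\GHK}{\Gamma_{\! H\cap K}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\val}{\mathrm{valence}}

\title{\textbf{Intersections, joins, and forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent Given subgroups $H$ and $K$ of a free group $F$, write $H\vee K$ for their \textbf{join}, the subgroup that they generate.

A join of large rank forces an intersection of small rank.
Our purpose is to give a short proof of the following form of this principle, the main theorem of \cite{kent}.

\begin{theorem}[Kent]\label{main}
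Suppose that $H$ and $K$ are subgroups of $F$ of finite ranks $h\leq k$ and that $H\cap K\neq 1$. Then
\[
\rank(H\cap K)-1 \ \leq\ 2(h-1)(k-1)-(h-1)\big(\rank(H\vee K)-1\big).
\]
\end{theorem}

\noindent The inequality first appears, under a further hypothesis, in work of W.~Imrich and T.~M\"uller \cite{imrichmuller}.
Kent found a gap in their key lemma and gave the first complete proof.
S.~Ivanov \cite{ivanov} later showed that the lemma is false, and obtained a second proof by deforming the graphs involved until it becomes true.

Theorem \ref{main} contains R.~Burns' inequality \cite{burns}.
The case $h=k=2$, which answers a question of M.~Culler and P.~Shalen, was found independently by L.~Louder and D.~B.~McReynolds \cite{loudermcreynolds}.
When $h\geq 2$ and $\rank(H\vee K)>k$, the bound is better than the bound $(h-1)(k-1)$ of the Friedman--Mineyev theorem \cite{friedman,mineyev}.

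Our proof has two steps.
The intersection is recorded by the edges of a bipartite graph $\Delta$.
Gluing the core graphs of $H$ and $K$ one vertex at a time shows that each edge of a forest in $\Delta$ costs the join half a unit of rank.
We apply this to the forest made of the edges at two vertices, and the theorem follows.
Only the elementary properties of core graphs are assumed.

\subsection*{Perspective}

The objects used here are not new.
Core graphs go back to J.~Stallings \cite{stallings}, the graph $\Delta$ comes from the work of W.~Dicks \cite{dicks}, and the use of the pushout $\T$ to bound the rank of the join is due to Kent.
Kent also asks whether the inequality can be had by studying $\Delta$ directly \cite[Section 7.1]{kent}, and that is what we do.

Lemma \ref{forest} below is equivalent to a lower bound on the number of components of $\Delta$ that is proved in \cite[Section 3]{kent}.
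The closest in spirit to our treatment of it is I.~Soroko's \cite[Sections 4 and 5]{soroko}, which describes $\T$ through Dicks' graphs and determines when its rank is as large as possible.

What is different here is the proof of the lemma and the way it is used.
A single count, made while $\T$ is being assembled, replaces the study of vertex types, special vertices, and minimal sequences in \cite{kent}, the deformations in \cite{ivanov,loudermcreynolds}, and the auxiliary graphs in \cite{soroko}.
The final step ends in a choice between two symmetric estimates, as in \cite{imrichmuller}, but the two--vertex forest makes the block matrices of \cite{kent} and the fiberwise sums of \cite{ivanov} unnecessary.

\section{Core graphs and their pushout}\label{graphs}

Let $H$ and $K$ be as in Theorem \ref{main}, let $J=H\vee K$, and put
\[
a=h-1,\qquad b=k-1,\qquad c=\rank(J)-1,\qquad r=\rank(H\cap K)-1 .
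\]
If $J$ is cyclic, then all four numbers are zero and the theorem holds.
So we assume that $c\geq 1$, and realize $J$ as the group of deck transformations of the universal cover of a finite connected graph $U$ whose vertices all have valence three.
(A cycle of length $2c$ with every other edge doubled will do.)
Orient the edges of $U$.
All graphs mapping to $U$ are given the induced orientation.

Every edge of a graph consists of two \textbf{half--edges}.
A \textbf{star} is a vertex together with the half--edges attached to it, and the \textbf{excess} of a finite collection of stars is
\[
\#\{\text{half--edges}\}-2\,\#\{\text{vertices}\}\ =\ \sum_{v}\big(\val(v)-2\big).
\]
The stars of a finite connected graph $\Gamma$ have excess $-2\chi(\Gamma)=2\big(\rank(\pi_1\Gamma)-1\big)$.

We recall the standard description of core graphs; compare \cite{stallings}.
For a nontrivial subgroup $L$ of $J$, the axes of the nontrivial elements of $L$ make up an $L$--invariant subtree $T_L$ of the universal cover of $U$.
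The \textbf{core graph} $\Gamma_{\! L}=L\backslash T_L$ has fundamental group $L$, immerses in $U$, and is finite if $L$ is finitely generated.
Its vertices have valence two or three, and those of valence three are its \textbf{branch vertices}.
When $\Gamma_{\! L}$ is finite, the formula for the excess shows that it has $2(\rank(L)-1)$ of them.

As $T_{H\cap K}$ lies in both $T_H$ and $T_K$, there are immersions
\[
\Pi_H\colon \GHK\to\GH \qquad\text{and}\qquad \Pi_K\colon \GHK\to\GK
\]
commuting with the maps to $U$.
\textit{A vertex $z$ of $\GHK$ is determined by $\Pi_H(z)$ and $\Pi_K(z)$.}
Indeed, $J$ acts freely, so if an element of $H$ and an element of $K$ agree at a vertex, then they are the same element of $H\cap K$.
In particular, $\GHK$ is finite.

Let $\Delta$ be the bipartite graph whose \textbf{black} vertices are the $2a$ branch vertices of $\GH$, whose \textbf{white} vertices are the $2b$ branch vertices of $\GK$, and in which each branch vertex $z$ of $\GHK$ is an edge joining $\Pi_H(z)$ to $\Pi_K(z)$.
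It has $2r$ edges, no two of which have the same pair of ends.

The \textbf{pushout} $\T$ is the graph obtained from $\GH\sqcup\GK$ by identifying $\Pi_H(p)$ with $\Pi_K(p)$ for every point $p$ of $\GHK$.
It is finite and connected, and it maps to $U$.
Base all of these graphs at the image of a vertex $v_0$ of $T_{H\cap K}$.
The image of $\pi_1\T$ in $\pi_1U=J$ then contains $H$ and $K$, and so is all of $J$.
Therefore
\begin{equation}\label{pushout}
\textit{the stars of $\T$ have excess at least $2c$.}
\end{equation}

\section{Estimating the size of a forest in $\Delta$}

\begin{lemma}\label{forest}
A forest in $\Delta$ has at most $2a+2b-2c$ edges.
\end{lemma}

\begin{proof}
Let the forest have $f$ edges.
List the vertices of $\GHK$, beginning with the $f$ branch vertices that are the edges of the forest.

Cut $\GH\sqcup\GK$ at the midpoints of its edges, obtaining a collection of stars of excess $2a+2b$.
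Now go through the list.
At the vertex $z$, identify $\Pi_H(z)$ with $\Pi_K(z)$, and identify $\Pi_H(e)$ with $\Pi_K(e)$ for each half--edge $e$ at $z$.
At every stage we have a collection of stars mapping to $U$, and at the end we have the stars of $\T$.

If $\Pi_H(z)$ and $\Pi_K(z)$ have already been identified when we reach $z$, then this step loses no vertex, and so it does not increase the excess.

Otherwise, the step merges two different stars.
The half--edges at $z$ have distinct images in $U$, and hence in each of these two stars.
So we lose one vertex and exactly $\val(z)$ half--edges, and the excess drops by $\val(z)-2\geq 0$.

A forest has no cycles, so each of the first $f$ steps is of the second kind, with $\val(z)=3$.
The final excess is thus at most $2a+2b-f$.
By \eqref{pushout}, it is at least $2c$.
\end{proof}

\section{Kent's inequality}

\begin{proof}[Proof of Theorem \ref{main}]
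Let $x$ be a black vertex and $y$ a white vertex of $\Delta$, and consider the edges that meet $x$ or $y$.
At most one of them joins $x$ to $y$, and every other vertex meets at most one of them.
So they form a forest with at least $\deg(x)+\deg(y)-1$ edges, and Lemma \ref{forest} gives
\begin{equation}\label{degrees}
\deg(x)+\deg(y)\ \leq\ (2b-c)+(2a-c)+1 .
\end{equation}
It follows that either all black vertices have degree at most $2b-c$, or all white vertices have degree at most $2a-c$.
Counting the edges of $\Delta$ by their black ends in the first case, and by their white ends in the second, we find that
\[
2r\leq 2a(2b-c)\qquad\text{or}\qquad 2r\leq 2b(2a-c).
\]
Since $a\leq b$, either inequality implies $r\leq 2ab-ac$.
\end{proof}

\section{Remarks}

\subsection{Two more inequalities}

Suppose that $\rank(H\vee K)\geq (h+k)/2$, that is, $2c\geq a+b$.
Then the right side of \eqref{degrees} is at most $a+b+1$.
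So either all black vertices have degree at most $b$, or all white vertices have degree at most $a$, and in both cases $r\leq ab$.
This recovers the case of the Hanna Neumann Conjecture proved by Kent and by Louder \cite[Theorem 1]{kent}.

Lemma \ref{forest} also gives the inequality
\[
r\ \leq\ \tfrac12\, d(d+1),\qquad\text{where } d=a+b-c,
\]
of Ivanov and Dicks \cite[(4.2)]{ivanov}.
We may assume that $r>0$.
Discard the isolated vertices of $\Delta$, choose a black vertex in each remaining component, and identify the chosen vertices.
A spanning forest becomes a spanning tree, so the resulting bipartite graph has at most $2d+1$ vertices.
It has no multiple edges, and so $2r\leq d(d+1)$.

\subsection{Several double cosets}

The argument also yields the version of Theorem \ref{main} in the style of W.~Neumann \cite{walter} that is discussed in \cite[Section 7.2]{kent} and \cite[Section 4]{ivanov}.
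Let $S$ be a finite subset of $F$ containing $1$, whose elements lie in distinct double cosets $HsK$ and satisfy $L_s=H\cap sKs^{-1}\neq 1$.
Then
\[
\sum_{s\in S}\big(\rank(L_s)-1\big)\ \leq\ 2(h-1)(k-1)-(h-1)\big(\rank\langle H,K,S\rangle-1\big).
\]
Take $J=\langle H,K,S\rangle$, and replace $\GHK$ by the disjoint union of the $\Gamma_{\! L_s}$, with $\Pi_H$ and $\Pi_K$ induced on $T_{L_s}$ by $v\mapsto v$ and $v\mapsto s^{-1}v$.
Two points of Section \ref{graphs} need to be checked.

First, suppose that vertices $v$ of $T_{L_s}$ and $w$ of $T_{L_t}$ satisfy $w=gv$ and $t^{-1}w=g's^{-1}v$, where $g\in H$ and $g'\in K$.
Then $gs=tg'$, so $s=t$ and $g\in L_s$.
Thus a vertex is still determined by its two images.

Second, for a vertex $v$ of $T_{L_s}$, the paths from $v_0$ to $v$ in $T_H$ and from $s^{-1}v$ to $v_0$ in $T_K$ combine in $\T$ to form a loop representing $s$.
Thus $\pi_1\T$ still maps onto $J$.

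The rest of the proof is unchanged.

\end{document}
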